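\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\pr}{\partial}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Sun that a connected embedded surface in $\R^3$ can flow smoothly by mean curvature for all time and converge to a plane with multiplicity $2$. The initial surface is a rotated grim reaper, and the proof shows that the radius of the neck is comparable to $1/\log t$.
\end{abstract}

\title[A short construction of multiplicity $2$ convergence]{A short construction of a mean curvature flow with multiplicity $2$ convergence in $\mathbb{R}^3$}
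\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Connected surfaces can converge to a limit that they cover more than once. When a catenoid is scaled down to its center, for instance, the neck disappears and both ends fall onto one plane. Chen and Sun \cite{CS26} showed that the mean curvature flow $\pr_t X=\vec H$ can produce this picture in infinite time. The purpose of this note is to give a short and elementary proof of their theorem. A flow is called {\bf immortal} if it stays smooth for all future time.

\begin{thm}\label{thm:main}
There is a smooth immortal mean curvature flow $(M(t))_{t\geq 0}$ of connected, properly embedded surfaces of revolution in $\R^3$ that converges to a plane with multiplicity $2$ as $t\to\infty$.

Moreover, $M(0)$ is obtained by rotating a grim reaper curve, and there is a constant $C$ such that the distance $\rho(t)$ from $M(t)$ to the axis satisfies
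\[
\frac{1}{C\log t}\leq\rho(t)\leq\frac{C}{\log t}\qquad\text{for all large } t.
\]
\end{thm}

The first assertion is \cite[Theorem 1.1]{CS26}, with convergence understood in the same sense (see Section \ref{SS:multiplicity}). The rate is a by-product of the proof and, as far as we know, is new.

Chen and Sun trace the example back to a Brakke flow described by Evans and Ilmanen \cite[Appendix E]{Ilm94}, and they construct analogous flows in $S^n\times[-1,1]$ in \cite{CS24}. For general long-time limits in closed $3$-manifolds, see Mramor--Sun \cite{MS24}. The situation in finite time is the opposite: by Bamler--Kleiner \cite{BK23}, blow-ups of flows of closed embedded surfaces in $\R^3$ have multiplicity $1$.

The proof in \cite{CS26} first constructs a free boundary flow in a solid cylinder. This step uses the Angenent torus and the description of tangent flows at a neck pinch from \cite{AAG}. Several gradient estimates then allow the radius of the cylinder to tend to infinity. The long-time limit is identified by means of Ilmanen's regularity theorem for limits of flows and a further gradient estimate.

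The proof below works directly in $\R^3$ with one scalar equation, and needs no free boundary problem, blow-up analysis or geometric measure theory. It quotes three classical tools: the basic theory of uniformly parabolic equations on the line, the Sturmian theorem, and the interior estimates for graphical mean curvature flow.

\subsection{Shape of the immortal flow}

Each $M(t)$ is an annulus in a slab of width $\pi$, with one end asymptotic to each boundary plane. The two sheets are joined by a neck of radius about $1/\log t$. Over any fixed disk, they are $O(\log\log t/\log t)$ apart.

\subsection{Idea of the construction}

We rotate the grim reaper $x=s-\log\cos y$ about the $y$-axis, and take the \emph{smallest} $s>0$ for which the flow is immortal. There are three steps.

First, the area between the profile curve and the axis must stay positive. Its time derivative shows that an immortal flow avoids a fixed cone around the axis. Combined with one application of the Sturmian theorem, the same formula shows that the neck radius is at least of order $1/\log t$. This bound is uniform in $s$, so a smallest $s$ exists.

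Second, we slide a catenary, shifted away from the axis, from the boundary of the slab toward its middle. The cone keeps the flow away from the endpoint of this barrier. This shows that every immortal flow in the family flattens.

Third, a flattened surface with a wide neck lies strictly outside some catenoid. That condition is open and prevents pinching, so it cannot hold for the smallest $s$. Hence the neck shrinks to a point.

Selecting a borderline member of a family is the strategy of \cite{CS26}; see also \cite{Whi02,ChuSun}. Counting intersections with catenoids is also taken from \cite{CS26}, which follows the method of \cite{AAG}. The area formula is the analogue of the one for curve shortening \cite{GH86}, and for classical results on pinching see \cite{Gra89,DK91}. The second step is a parabolic version of the catenoid argument of Hoffman--Meeks \cite{HM90}. Rotated grim reapers have been used as barriers before, for example in \cite{Mau21}. The simplification comes from Lemmas \ref{lem:cone} and \ref{lem:neck}, which replace the analysis of singularities by a priori bounds, and from the explicit barrier of Lemma \ref{lem:flat}.

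\section{Preliminary}

\subsection{Rotationally symmetric surfaces}

Let $y$ be the coordinate along the axis of rotation, let $x$ be the distance to the axis, and put $I=(-\frac\pi2,\frac\pi2)$. For a smooth function $u>0$, the surfaces $\{x=u(y,t),\ y\in I\}$ move by mean curvature exactly when
\begin{equation}\label{eq:mcf}
u_t=\frac{u_{yy}}{1+u_y^2}-\frac1u=(\arctan u_y)_y-\frac1u .
\end{equation}
The difference $h$ of two solutions satisfies a linear equation
\begin{equation}\label{eq:linear}
h_t=\alpha h_{yy}+\beta h_y+\gamma h,\qquad \alpha>0,
\end{equation}
with smooth coefficients. In particular, the comparison principle holds on compact rectangles.

Suppose that $u$ is even in $y$, and fix $a\in(0,\frac\pi2)$. Integrating \eqref{eq:mcf}, we find that the area $A(t)=\int_0^a u(y,t)\,dy$ satisfies
\begin{equation}\label{eq:area}
A'(t)=\arctan u_y(a,t)-\int_0^a\frac{dy}{u}\ <\ \frac\pi2-\int_0^a\frac{dy}{u}.
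\end{equation}

\subsection{Two curves}

The grim reaper and the catenaries are the graphs of
\[
g(y)=-\log\cos y,\qquad \cC_\mu(y)=\mu\cosh(y/\mu)\quad(\mu>0).
\]
Each $\cC_\mu$ is a static solution of \eqref{eq:mcf}. Note that $\cC_\mu$ is bounded on $I$, whereas $g\to\infty$ at both ends of $I$.

\subsection{Sturmian theorem}

We use the following form of the theorem; see \cite{Mat82,Ang88}.

\begin{lem}\label{lem:sturm}
Let $h$ be a smooth solution of \eqref{eq:linear} on $[-1,1]\times[0,T]$, with $h(\pm1,t)\neq0$ for all $t$. Then the number of sign changes of $h(\cdot,t)$ is nonincreasing in $t$.
\end{lem}

\subsection{Multiplicity}\label{SS:multiplicity}

Following \cite{CS26}, we say that $M(t)$ {\bf converges to $\{y=0\}$ with multiplicity $2$} if the following holds for every compact set $K$ and every $\e>0$. For large $t$, the set $(M(t)\cap K)\setminus B_\e(0)$ consists of two graphs over $\{y=0\}$, and their $C^1$ norms tend to $0$ as $t\to\infty$.

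Only the heights of the graphs will need to be estimated, because of the interior estimates of Evans--Spruck \cite[Section 5]{ES92} and Ecker--Huisken \cite[Section 3]{EH91}.

\begin{lem}\label{lem:interior}
Let $v$ be a smooth function on $B_r(p)\times[t-r^2,t]\subset\R^2\times\R$ whose graphs move by mean curvature. If $|v|\leq L$, then $|D^kv(p,t)|\leq C(k,r,L)$ for every $k\geq 1$.
\end{lem}

\section{The immortal flow}

In this section we set up the family of flows, prove two lower bounds for its immortal members, and select the smallest of them.

\subsection{Interpolation family of surfaces}

Once the grim reaper is parametrized by arclength, \eqref{eq:mcf} becomes a uniformly parabolic equation on the line. The basic properties of the family then follow from the maximum principle.

\begin{prop}\label{prop:family}
For each $s>0$ there are $T_s\in(0,\infty]$ and a smooth positive solution $u^s$ of \eqref{eq:mcf} on $I\times[0,T_s)$, even in $y$, with $u^s(\cdot,0)=s+g$. With $\rho^s(t)=u^s(0,t)$, the following hold.
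\begin{enumerate}
\item $u^s_y\geq\tan y$ for $y\geq0$, and $\rho^s(t)+g\leq u^s\leq s+t+g$.
\item If $T_s<\infty$, then $\inf_{[0,T_s)}\rho^s=0$.
\item $T_1=\infty$.
\item If $T<T_s$, then $T<T_{s'}$ for all $s'$ near $s$, and $u^{s'}-u^s\to0$ uniformly on $I\times[0,T]$ as $s'\to s$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $\sigma\in\R$ by $\sinh\sigma=\tan y$, so that $g=\log\cosh\sigma$ and $\pr_y=\cosh\sigma\,\pr_\sigma$. Write $u=g+w$ and $\tau=\tanh\sigma$. Then
\[
u_y=(\tau+w_\sigma)\cosh\sigma,\qquad u_{yy}=(1+\tau w_\sigma+w_{\sigma\sigma})\cosh^2\sigma,\qquad 1+u_y^2=D\cosh^2\sigma,
\]
where $D=1+2\tau w_\sigma+w_\sigma^2$. Our problem becomes
\begin{equation}\label{eq:w}
w_t=\frac{w_{\sigma\sigma}-(\tau+w_\sigma)w_\sigma}{D}+1-\frac{1}{w+\log\cosh\sigma},\qquad w(\cdot,0)=s.
\end{equation}
Where $w>0$ and the four quantities $w$, $1/w$, $|w_\sigma|$, $1/D$ are bounded, this equation is uniformly parabolic and its coefficients have bounded derivatives of all orders. The classical theory of the Cauchy problem (\cite[Chapter V, \S8]{LSU}, applied after cutting off the coefficients) therefore gives a unique maximal positive solution on $\R\times[0,T_s)$, in the following sense. The four quantities and all derivatives of $w$ are bounded on $\R\times[0,T]$ for each $T<T_s$, and if $T_s<\infty$, one of the four is unbounded on $\R\times[0,T_s)$. By uniqueness, $w$ is even. Below we apply the maximum principle to bounded solutions of linear equations with bounded coefficients, on such strips or on their halves $\{\sigma\geq0\}$.

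(1) Equation \eqref{eq:w} gives $w\leq s+t$. The function $m=w_\sigma$ vanishes at $t=0$ and at $\sigma=0$, and satisfies
\begin{equation}\label{eq:m}
m_t=\frac{m_{\sigma\sigma}}{D}+\beta m_\sigma+\frac{m^2-1}{D^2\cosh^2\sigma}\,m+\frac{m+\tau}{u^2},
\end{equation}
with $\beta$ bounded on each strip. Since $\tau\geq0$ for $\sigma\geq0$, we get $m\geq0$ there. Hence $u_y\geq\sinh\sigma=\tan y$ for $y\geq0$, and $w\geq\rho^s(t)$. We also get $D\geq1+m^2$.

(2) Suppose that $T_s<\infty$ and $\rho^s\geq\delta>0$. Then $\delta\leq w\leq s+T_s$ and $D\geq1$. For $\sigma\geq0$, the last two terms of \eqref{eq:m} add up to at most $(1+\delta^{-2})(m+1)$, so $m+1\leq e^{(1+\delta^{-2})t}$. All four quantities are thus bounded, a contradiction.

(3) The last two terms of \eqref{eq:w} add up to $(u-1)/u\geq(w-1)/u$. For $s=1$ this gives $w\geq1$, and (2) applies.

(4) The difference $d=u^{s'}-u^s$ satisfies a linear equation $d_t=\alpha d_{\sigma\sigma}+\beta d_\sigma+d/(u^su^{s'})$, with $\alpha>0$ and $\beta$ bounded on each strip. Therefore
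\[
|d|\leq|s'-s|\,e^{t/\delta^2}\qquad\text{as long as }\rho^s,\rho^{s'}\geq\delta .
\]
Choose $\delta>0$ with $\rho^s\geq2\delta$ on $[0,T]$. If $|s'-s|e^{T/\delta^2}<\delta$, then $\rho^{s'}$ cannot reach $\delta$ by time $T$. So $T_{s'}>T$ by (2), and the estimate holds on all of $[0,T]$.
\end{proof}

\subsection{Lower bounds for immortal flows}

Both bounds come from \eqref{eq:area} and the positivity of $A$. The first says that an immortal flow stays outside a cone.

\begin{lem}\label{lem:cone}
If $T_s=\infty$, then $u^s(y,t)\geq\frac2\pi|y|$ for all $y\in I$ and $t\geq 0$.
\end{lem}

\begin{proof}
Fix $a\in(0,\frac\pi2)$. By \eqref{eq:area} and the Cauchy--Schwarz inequality, $A'<\frac\pi2-a^2/A$. If $A(t_0)<\frac2\pi a^2$ at some time $t_0$, then $A'\leq\frac\pi2-a^2/A(t_0)<0$ from then on, and $A$ becomes negative. This is impossible. Since $u^s$ is increasing on $[0,a]$, we conclude that $a\,u^s(a,t)\geq A(t)\geq\frac2\pi a^2$.
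\end{proof}

The second bound is the key estimate. A very thin neck traps the flow inside many catenoids at once, and their envelope is a cone along which $\int dy/u$ diverges.

\begin{lem}\label{lem:neck}
If $s\leq1$ and $T_s=\infty$, then $\displaystyle\rho^s(t)\geq\frac{e^{-6}}{4\log(t+3)}$ for all $t\geq0$.
\end{lem}

\begin{proof}
Write $u=u^s$. Fix $t_0\geq0$, put $\lambda=1/(4\log(t_0+3))<\frac14$, and suppose that $\rho^s(t_0)<e^{-6}\lambda$. We claim that
\begin{equation}\label{eq:trap}
u\leq\cC_\mu\quad\text{on }[-1,1]\times[t_0,t_0+1],\qquad\text{for every }\mu\in[e^{-6}\lambda,\lambda].
\end{equation}

Let $h=\cC_\mu-u$. Using $e^z\geq ez$ with $z=3/(4\mu)$, and then Proposition \ref{prop:family}(1) with $g(1)<1$, we have
\[
\cC_\mu(1)>\frac\mu2e^{1/\mu}>e^{1/(4\mu)}\geq t_0+3>u(1,t)\qquad\text{for }0\leq t\leq t_0+1 .
\]
So $h(\pm1,t)>0$ at these times. Initially $h$ is convex on $[-1,1]$, because $\cC_\mu''\geq1/\mu>4>\sec^2y=g''$ there. By Lemma \ref{lem:sturm}, $h(\cdot,t_0)$ changes sign at most twice. But $h(\cdot,t_0)$ is even and is positive at $-1$, $0$ and $1$, so a negative value would force four sign changes. Hence $h(\cdot,t_0)\geq0$, and the comparison principle gives \eqref{eq:trap}.

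Taking $\mu=y$ in \eqref{eq:trap}, we obtain
\[
u(y,t)\leq y\cosh1<2y\qquad\text{for }y\in[e^{-6}\lambda,\lambda],\ t\in[t_0,t_0+1].
\]
Now use \eqref{eq:area} with $a=\lambda$. We have $A(t_0)\leq\lambda\,u(\lambda,t_0)<2\lambda^2<1$, while on $[t_0,t_0+1]$,
\[
A'<\frac\pi2-\int_{e^{-6}\lambda}^{\lambda}\frac{dy}{2y}=\frac\pi2-3<-1 .
\]
Thus $A(t_0+1)<0$, a contradiction.
\end{proof}

\subsection{The critical surface}

We can now select the flow of Theorem \ref{thm:main}.

\begin{prop}\label{prop:critical}
There is a smallest $s_*\in(0,1]$ with $T_{s_*}=\infty$. For this parameter, there are no $t_0\geq0$ and $\mu>0$ such that $u^{s_*}(\cdot,t_0)>\cC_\mu$ on all of $I$.
\end{prop}

\begin{proof}
The set $S=\{s\in(0,1]:T_s=\infty\}$ contains $1$. Lemma \ref{lem:neck} at $t=0$ shows that $s_*=\inf S$ is positive. By Proposition \ref{prop:family}(4), the bound of Lemma \ref{lem:neck} passes to $\rho^{s_*}$ on $[0,T_{s_*})$. Hence $T_{s_*}=\infty$ by Proposition \ref{prop:family}(2).

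Suppose that $u^{s_*}(\cdot,t_0)>\cC_\mu$ on $I$. The difference tends to $\infty$ at the ends of $I$, so it has a positive minimum. By Proposition \ref{prop:family}(4), there is $s<s_*$ with $T_s>t_0$ and $u^s(\cdot,t_0)>\cC_\mu$. Near the ends of $I$ we have $u^s\geq g>\cC_\mu$ at all times. The comparison principle therefore gives $u^s\geq\cC_\mu\geq\mu$ for $t_0\leq t<T_s$. So $T_s=\infty$, which contradicts the minimality of $s_*$.
\end{proof}

\section{Convergence to the plane}

From now on $u=u^{s_*}$ and $\rho=\rho^{s_*}$. We first show that the two sheets flatten. The barrier is a catenary moved away from the axis. It is a strict subsolution, and remains one if it slides slowly along the axis.

\begin{lem}\label{lem:flat}
Let $t_0\geq e^{16}$ and $\lambda=6/\log t_0$. Then
\[
u(y,t_0)>\frac\lambda2\,e^{y/\lambda-4}\qquad\text{for }4\lambda\leq y<\frac\pi2 .
\]
\end{lem}

\begin{proof}
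Define
\[
\zeta(t)=4\lambda+2\Big(1-\frac t{t_0}\Big),\qquad \xi=\frac{y-\zeta(t)}{\lambda},\qquad \phi(y,t)=\lambda(1+\cosh\xi),
\]
and let $Q=\{(y,t):0\leq t\leq t_0,\ \zeta(t)\leq y<\frac\pi2\}$. On $Q$ we have $0\leq\xi<2/\lambda$, and so $e^{3\xi}<t_0$. Since $\lambda<\frac12$, it follows that
\begin{equation}\label{eq:sub}
\phi_t=\frac{2\sinh\xi}{t_0}<e^{-2\xi}<\frac{1}{\lambda\cosh\xi\,(1+\cosh\xi)}=\frac{\phi_{yy}}{1+\phi_y^2}-\frac1\phi .
\end{equation}

The set $Q$ has no points with $t=0$, because $\zeta(0)>\frac\pi2$. Along its edge $y=\zeta(t)$, Lemma \ref{lem:cone} gives $u\geq8\lambda/\pi>2\lambda=\phi$. Near $y=\frac\pi2$ we have $u\geq g>\phi$. So if $u\leq\phi$ somewhere in $Q$, there is an earliest such point, and it has $t>0$ and $\zeta(t)<y<\frac\pi2$. At that point
\[
u=\phi,\qquad u_y=\phi_y,\qquad u_{yy}\geq\phi_{yy},\qquad u_t\leq\phi_t,
\]
which is incompatible with \eqref{eq:mcf} and \eqref{eq:sub}. Hence $u>\phi$ on $Q$. Setting $t=t_0$ proves the lemma.
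\end{proof}

The minimality of $s_*$ now forces the neck to shrink.

\begin{lem}\label{lem:upper}
For $t\geq e^{16}$ we have $\rho(t)\leq96/\log t$.
\end{lem}

\begin{proof}
Let $\lambda=6/\log t$ and $\mu=8\lambda$, and suppose that $\rho(t)>2\mu$. For $y\in I$ with $|y|\leq\mu$, we have $u(y,t)>2\mu>\mu\cosh1\geq\cC_\mu(y)$. For $\mu\leq|y|<\frac\pi2$, Lemma \ref{lem:flat} and the inequality $\cC_\mu(y)\leq\mu e^{|y|/\mu}$ give
\[
\frac{u(y,t)}{\cC_\mu(y)}>\frac1{16}\,e^{7|y|/\mu-4}\geq\frac{e^3}{16}>1 .
\]
So $u(\cdot,t)>\cC_\mu$ on $I$, contrary to Proposition \ref{prop:critical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M(t)=\{x=u(y,t),\ y\in I\}$. These are smooth connected surfaces of revolution, defined for all $t\geq0$. They are properly embedded, because $u>0$ and $u\to\infty$ at the ends of $I$. They move by mean curvature, with speed bounded on bounded time intervals since $u_t=w_t$. The bounds on $\rho$ are Lemmas \ref{lem:neck} and \ref{lem:upper}.

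By Proposition \ref{prop:family}(1), $M(t)$ is the union of two graphs $y=\pm v(x,t)$ over $\{x\geq\rho(t)\}$. Here $0\leq v<\frac\pi2$, and $v$ is increasing in $x$ and smooth where $x>\rho(t)$. Fix $0<\e<R$, and let $t$ be large and $\lambda=6/\log t$. Either $v(R,t)<4\lambda$, or Lemma \ref{lem:flat} applies at $y=v(R,t)$. In both cases,
\[
\sup_{\rho(t)\leq x\leq R}v(x,t)=v(R,t)\leq\lambda\Big(4+\log\frac{2R}{\lambda}\Big)\longrightarrow0\qquad\text{as }t\to\infty .
\]
In particular, $M(t)\cap\{x\leq\e/2\}$ lies in $B_\e(0)$ for large $t$.

Since $\rho(t)\to0$, the graph of $v$ is a smooth mean curvature flow over $\{x>\e/4\}$ for all large $t$. Lemma \ref{lem:interior} with $r=\e/4$ bounds every spatial derivative of $v$ on $\{x\geq\e/2\}$, uniformly for large $t$. By interpolation, $v(\cdot,t)\to0$ in $C^k$ on the annulus $\{\e/2\leq x\leq R\}$ for every $k$. As $\e$ and $R$ are arbitrary, $M(t)$ converges to $\{y=0\}$ with multiplicity $2$.
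\end{proof}

\end{document}
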